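# A short proof of the decidability classification for inner product spaces, normed spaces and metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solovay, Arthan and Harrison showed that the two-sorted first-order theories of real vector spaces, inner product spaces and Hilbert spaces are decidable, and that those of normed spaces, Banach spaces and metric spaces are not arithmetical. Even without multiplication, normed spaces of a finite dimension $n\ge2$ give the many-one degree of second-order arithmetic, and the unrestricted classes give that of the true $\Pi^2_1$ sentences. We give a short proof of this classification. All the lower bounds come from one explicit renorming of Hilbert space and use only additive statements about distances. The same renorming also gives the undecidability of the additive $\forall{\Rightarrow}\forall$ fragment for normed spaces.

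*Keywords:* decidability, many-one degree, normed spaces, inner product spaces, metric spaces, strict convexity.

*MSC:* 03D35, 03B25, 46B20.

## 1. Introduction

Elementary euclidean geometry is decidable by Tarski's theorem [11]. Solovay, Arthan and Harrison [10] determined what happens when the dimension is left open or the euclidean norm is replaced by an arbitrary one. The first change preserves decidability. The second brings in all of second-order arithmetic, already in the plane, and the two together bring in part of third-order arithmetic.

The geometric work in this classification lies in the lower bounds, for which [10] builds and analyses a succession of special spaces. We replace these by one formula. If $K=-K$ is a non-empty closed set of unit vectors in a Hilbert space with norm $|\cdot|$, put

$$
\|\mathbf v\|=\tfrac12\Bigl(|\mathbf v|+\sup_{\mathbf u\in K}\langle\mathbf u,\mathbf v\rangle\Bigr).\tag{1}
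$$

The first summand makes the norm strictly convex, so that distances determine lines and similar triangles define multiplication. The second summand records $K$, since the two norms agree in exactly the directions that belong to $K$. We read the record by asking where Pythagoras' theorem holds. The verification is the same in every dimension, and the same whether the set recorded is the set of integers or an arbitrary set of positive reals.

Section 2 fixes notation and states the classification. Section 3 gives a single translation for second-order and $\Pi^2_1$ sentences. Section 4 obtains the lower bounds from (1) and then proves the matching upper bounds. Section 5 treats inner product spaces and completes the proof. Section 6, which the classification does not need, applies (1) to sentences with one quantifier alternation. Section 7 compares the proof with earlier ones and records what it borrows.

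## 2. The languages and their theories

### 2.1. Languages

Each language has a sort of scalars and a sort of points or vectors, written in bold. The scalars are always interpreted as the ordered field $\mathbb R$, with constants for the rationals. The language $\mathcal L_M$ has a distance function $d$, and $\mathcal L_V$ has the vector space operations. Adding a norm to $\mathcal L_V$ gives $\mathcal L_N$, and adding an inner product gives $\mathcal L_I$. We regard $\mathcal L_M$ as part of $\mathcal L_N$ by reading $d(\mathbf u,\mathbf v)$ as $\|\mathbf u-\mathbf v\|$.

A formula of $\mathcal L_M$ or $\mathcal L_N$ is *additive* if it multiplies scalars and vectors only by rational constants. Absolute values of scalars abbreviate case distinctions.

### 2.2. Theories

The theory of a class is the set of sentences true in all its members. We write $\mathsf{VS}$, $\mathsf{IP}$, $\mathsf{HS}$, $\mathsf{NS}$, $\mathsf{BS}$, $\mathsf{MS}$ and $\mathsf{CMS}$ for the theories of vector, inner product, Hilbert, normed, Banach, metric and complete metric spaces. A superscript $n$, $\mathbb F$ or $\infty$ restricts the dimension to be $n$, finite or infinite. The *additive part* of a theory is the set of its additive sentences.

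Let $T_2$ be the set of true sentences of second-order arithmetic. A $\Pi^2_1$ sentence has the form $\forall U\,\psi(U)$, where $U$ ranges over families of subsets of $\mathbb N$ and $\psi$ is a formula of second-order arithmetic that may also contain atoms $X\in U$. Let $T_\Pi$ be the set of true $\Pi^2_1$ sentences. A vacuous quantifier reduces $T_2$ to $T_\Pi$, and by the undefinability of truth neither set is arithmetical.

**Theorem 1** (Solovay, Arthan and Harrison [10, Sections 4–6]).

*(a) The theories $\mathsf{VS}$, $\mathsf{IP}$ and $\mathsf{HS}$, with or without any of the superscripts, are decidable. Moreover $\mathsf{IP}=\mathsf{IP}^{\mathbb F}=\mathsf{HS}=\mathsf{HS}^{\mathbb F}$ and $\mathsf{IP}^\infty=\mathsf{HS}^\infty$.*

*(b) The theories $\mathsf{NS}^n=\mathsf{BS}^n$ for $2\le n<\infty$, the theory $\mathsf{NS}^{\mathbb F}=\mathsf{BS}^{\mathbb F}$, and their additive parts are many-one equivalent to $T_2$.*

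*(c) The theories $\mathsf{NS}$, $\mathsf{BS}$, $\mathsf{NS}^\infty$, $\mathsf{BS}^\infty$, $\mathsf{MS}$, $\mathsf{CMS}$ and their additive parts are many-one equivalent to $T_\Pi$.*

*The reductions in (b) and (c) are primitive recursive.*

### 2.3. Standard results

The proof uses the following facts from logic.

- The ordered field $\mathbb R$ has effective quantifier elimination and a decidable theory [11].
- Exponentiation is first-order definable in $(\mathbb N,+,\cdot)$ (Gödel).
- Reals, and finite or countable sequences of reals, can be coded by subsets of $\mathbb N$ so that the field operations, the order and the extraction of terms from sequences are definable in second-order arithmetic [9].
- In a structure for a countable language, every subset of size at most $\mathfrak c=2^{\aleph_0}$ lies in an elementary substructure of size at most $\mathfrak c$. The union of a chain of elementary substructures is again one [4].

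## 3. On interpreting higher-order arithmetic

Fix additive formulas $\mathsf M(x,y,z)$ and $\mathsf P(x)$ of $\mathcal L_M$, which may also contain free point variables $\mathbf o,\mathbf p,\mathbf q$, the *parameters*. We choose these formulas in Section 4. Say that a metric space *represents* a set $A\subseteq(0,\infty)$ if, for some values of the parameters, $\mathsf M$ defines the relation $xy=z$ and $A=\{x>0\mid\mathsf P(x)\}$.

**Lemma 2.** *There is a primitive recursive map $\phi\mapsto\phi^*$ from $\Pi^2_1$ sentences $\phi=\forall U\,\psi(U)$ to additive sentences of $\mathcal L_M$ with the following properties.*

*(i) If $\phi$ is true, then $\phi^*$ holds in every metric space.*

*(ii) If $\phi$ is false, then for some $A\subseteq(0,\infty)$, the sentence $\phi^*$ fails in every metric space representing $A$. If $U$ does not occur in $\psi$, we may take $A=\{1,2,3,\dots\}$.*

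**Proof.** Define

$$
\begin{aligned}
\mathsf N(x)&:=\ x\ge0\wedge\mathsf P(x+1),\\
\mathsf{Step}(x)&:=\ \bigl(0\le x<1\Rightarrow(\mathsf N(x)\Leftrightarrow x=0)\bigr)\wedge\bigl(x\ge0\Rightarrow(\mathsf N(x)\Leftrightarrow\mathsf N(x+1))\bigr).
\end{aligned}
$$

Then $\mathsf{Nat}:=\forall x\,\mathsf{Step}(x)$ holds iff $\mathsf N$ defines $\mathbb N$.

Let $\mathsf{Mult}$ be the additive formula saying that $\mathsf M$ is the graph of a function $f:\mathbb R^2\to\mathbb R$, that each $f(\cdot,y)$ is non-decreasing or non-increasing, and that

$$
f(1,y)=y,\qquad f(x+x',y)=f(x,y)+f(x',y).
$$

The equations give $f(x,y)=xy$ for rational $x$, and monotonicity extends this to real $x$. So $\mathsf{Mult}$ holds iff $\mathsf M$ defines multiplication.

For $x\in\mathbb R$ let $D_x=\{n\in\mathbb N\mid\lfloor10^{n+1}x\rfloor\text{ is odd}\}$. The relations $n\in D_x$ and $D_x=D_y$ are definable in $(\mathbb R,+,\cdot,<,\mathbb N)$. Every subset of $\mathbb N$ is $D_x$ for some $x\in(0,1)$: use the decimal digits 1 and 2.

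Translate $\psi$ as follows. Number variables become scalar variables restricted to $\mathsf N$. Each set variable $X$ becomes a fresh scalar variable $x$, standing for $D_x$. The atom $X\in U$ becomes

$$
\exists y\,\bigl(0<y<1\wedge\mathsf P(y)\wedge D_y=D_x\bigr).
$$

Expand the definitions using $\mathsf N$ for $\mathbb N$, and eliminate each product by naming its value with $\mathsf M$. Call the result $\psi'$ and put

$$
\phi^*:=\ \forall\mathbf o\,\mathbf p\,\mathbf q\,(\mathsf{Nat}\wedge\mathsf{Mult}\Rightarrow\psi').
$$

Whenever $\mathsf{Nat}$ and $\mathsf{Mult}$ hold, $\psi'$ has the truth value of $\psi$ at the family $\{D_y\mid0<y<1,\ \mathsf P(y)\}$. This proves (i). For (ii), choose $U$ with $\psi(U)$ false, taking $U=\emptyset$ if $U$ does not occur, and let

$$
A=\{1,2,3,\dots\}\cup\{y\in(0,1)\mid D_y\in U\}.
$$

At parameters representing $A$, both $\mathsf{Nat}$ and $\mathsf{Mult}$ hold and the family is $U$, so $\psi'$ fails. ∎

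## 4. Undecidability of theories of normed spaces and metric spaces

### 4.1. Defining multiplication

A norm is *strictly convex* if $\|\mathbf u+\mathbf v\|=\|\mathbf u\|+\|\mathbf v\|$ holds only when one of $\mathbf u,\mathbf v$ is a non-negative multiple of the other.

**Lemma 3.** *In a strictly convex space, let $\mathbf o=\mathbf 0$ and let $\mathbf p,\mathbf q$ be linearly independent unit vectors. Then the graphs of $x\mapsto x\mathbf p$ and of real multiplication are defined by existential additive formulas of $\mathcal L_M$ with these parameters. The formulas do not depend on the space.*

**Proof.** By strict convexity, three points are collinear iff one of their three distances is the sum of the other two. It follows that

$$
\begin{aligned}
\mathbf m=\tfrac12(\mathbf u+\mathbf v)&\iff 2d(\mathbf m,\mathbf u)=2d(\mathbf m,\mathbf v)=d(\mathbf u,\mathbf v),\\
\mathbf v=x\mathbf p&\iff d(\mathbf v,\mathbf o)=|x|\ \wedge\ d(\mathbf v,\mathbf p)=|x-1|.
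\end{aligned}
$$

Indeed, each right-hand side forces collinearity, and a point of a line is determined by its distances from two distinct points of that line. (The case $\mathbf u=\mathbf v$ is trivial.) We define $x\mathbf q$ in the same way. Finally, $xy=z$ iff the pairs $(x,1)$ and $(z,y)$ are linearly dependent, that is, iff

$$
\mathbf o,\qquad\tfrac12(x\mathbf p+\mathbf q),\qquad\tfrac12(z\mathbf p+y\mathbf q)
$$

are collinear. Quantify existentially over the auxiliary points. ∎

Let $\mathsf M$ be this formula for multiplication, and let

$$
\mathsf P(x):=\ \exists\mathbf w\,\Bigl(d(\mathbf o,\mathbf w)=1\ \wedge\ \bigl(\forall t\ d(t\mathbf p,\mathbf w)\ge|t|\bigr)\ \wedge\ d(-x\mathbf p,\mathbf w)^2=x^2+1\Bigr).
$$

The squares and the multiples of $\mathbf p$ are to be expanded using the formulas of Lemma 3, so $\mathsf P$ is an additive formula of $\mathcal L_M$.

### 4.2. Defining a set of real numbers

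**Lemma 4.** *Let $K=-K$ be a non-empty closed subset of the unit sphere of a Hilbert space. Then (1) defines a complete, strictly convex norm with $\|\mathbf v\|\le|\mathbf v|$. For $\mathbf v\ne\mathbf 0$, equality holds iff $\mathbf v/|\mathbf v|\in K$.*

**Proof.** The supremum in (1) is a seminorm bounded by $|\mathbf v|$. So $\|\cdot\|$ is a norm with $\frac12|\mathbf v|\le\|\mathbf v\|\le|\mathbf v|$, and it is therefore complete. Equality in its triangle inequality forces equality in that of the summand $|\cdot|$, which gives strict convexity. If $|\mathbf u|=|\mathbf v|=1$, then $\langle\mathbf u,\mathbf v\rangle=1-\frac12|\mathbf u-\mathbf v|^2$. Hence, for $|\mathbf v|=1$,

$$
\|\mathbf v\|=1-\tfrac14\inf_{\mathbf u\in K}|\mathbf u-\mathbf v|^2 .
$$

As $K$ is closed, this equals 1 iff $\mathbf v\in K$. ∎

Take the Hilbert space to be an orthogonal sum $\mathbb R\mathbf p\oplus W$, where $|\mathbf p|=1$ and $W\ne0$. Let $S$ be the unit sphere of $W$. Given a closed set $C=-C\subseteq\mathbb R\times S$ that contains $\{0\}\times S$, put

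$$
K=\{\pm\mathbf p\}\cup\Bigl\{\frac{x\mathbf p+\mathbf w}{\sqrt{x^2+1}}\ \Big|\ (x,\mathbf w)\in C\Bigr\}.
$$

Radial projection is a homeomorphism from the cylinder $\mathbb R\times S$ onto the unit sphere with $\pm\mathbf p$ removed, so $K$ is closed. Let $\mathbb X_C$ be the Banach space given by Lemma 4. Its norm agrees with $|\cdot|$ on $\mathbb R\mathbf p$ and on $W$, so Lemma 3 applies to the parameters $\mathbf 0$, $\mathbf p$ and any $\mathbf q\in S$.

**Lemma 5.** *With these parameters, $\mathsf P(x)$ holds in $\mathbb X_C$ iff $(x,\mathbf w)\in C$ for some $\mathbf w$.*

**Proof.** We first show that the first two conjuncts in $\mathsf P$ hold iff $\mathbf w\in S$. Since $\pm\mathbf p\in K$, we have $\|\mathbf v\|\ge|\langle\mathbf p,\mathbf v\rangle|$ for all $\mathbf v$, so both conjuncts hold for $\mathbf w\in S$. Conversely, the second conjunct gives

$$
t^2\le|t\mathbf p-\mathbf w|^2=t^2-2t\langle\mathbf p,\mathbf w\rangle+|\mathbf w|^2\qquad\text{for all }t.
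$$

Thus $\langle\mathbf p,\mathbf w\rangle=0$, so $\mathbf w\in W$, and the first conjunct puts $\mathbf w$ in $S$.

For $\mathbf w\in S$, the last conjunct says that $\|x\mathbf p+\mathbf w\|=|x\mathbf p+\mathbf w|$. By Lemma 4, this holds iff $(x,\mathbf w)\in C$. ∎

**Theorem 6.** *Let $n\in\{2,3,\dots\}\cup\{\infty\}$, and let $\mathcal C$ be a class of metric spaces containing all strictly convex Banach spaces of dimension $n$. Then $T_2$ has a primitive recursive reduction to the additive $\mathcal L_M$-theory of $\mathcal C$. If $n=\infty$, so does $T_\Pi$.*

**Proof.** Take $W$ of dimension $n-1$ and $C=\mathbb Z\times S$. By Lemmas 3 and 5, $\mathbb X_C$ represents $\{1,2,3,\dots\}$. Lemma 2 gives the first assertion.

Now let $A\subseteq(0,\infty)$ be arbitrary. Take $W$ with an orthonormal basis $(\mathbf e_t)_{t\in\mathbb R}$, and let

$$
C=(\{0\}\times S)\cup\{\pm(t,\mathbf e_t)\mid t\in A\}.
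$$

Distinct members of the second set are at least $\sqrt2$ apart, so $C$ is closed. The infinite-dimensional space $\mathbb X_C$ represents $A$, and Lemma 2 gives the second assertion. ∎

This proves every lower bound in Theorem 1(b) and (c).

### 4.3. The many-one degrees

For the upper bounds it suffices to treat the full theories, since additivity is a primitive recursive property of sentences.

**Theorem 7.** *The theories in Theorem 1(b) have primitive recursive reductions to $T_2$, and those in Theorem 1(c) have primitive recursive reductions to $T_\Pi$.*

**Proof.** Second-order arithmetic can quantify over $n$, over vectors in $\mathbb R^n$ and over functions $f:\mathbb Q^n\to\mathbb R$, since such a function is a countable sequence of reals. It can therefore express the relation

$$
\nu_f(\mathbf v,t):=\ \forall\epsilon>0\ \exists\delta>0\ \forall\mathbf r\in\mathbb Q^n\,\bigl((\forall i\ |r_i-v_i|<\delta)\Rightarrow|f(\mathbf r)-t|<\epsilon\bigr).
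$$

A norm on $\mathbb R^n$ is continuous, so its graph is $\nu_f$ when $f$ is its restriction to $\mathbb Q^n$. Hence $\phi\in\mathsf{NS}^{\mathbb F}$ iff the following second-order sentence is true: for all $n$ and $f$, if $\nu_f$ is the graph of a norm on $\mathbb R^n$, then $\phi$ holds for that norm. For $\mathsf{NS}^n$, fix $n$. Finite-dimensional normed spaces are complete, so the Banach theories are the same.

Now let $X$ belong to one of the classes in (c). Choose elementary substructures $X_\alpha$ of $X$, for $\alpha<\omega_1$, each of size at most $\mathfrak c$, such that $X_\alpha$ contains all scalars and the metric closure of the set of points of $\bigcup_{\beta<\alpha}X_\beta$. This is possible because the closure of a set of size at most $\mathfrak c$ has size at most $\mathfrak c^{\aleph_0}=\mathfrak c$.

The union $Y$ of this chain is an elementary substructure of size at most $\mathfrak c$. Every sequence in $Y$ lies in some $X_\alpha$, so $Y$ is closed in $X$ and is complete if $X$ is. Also $Y$ is infinite-dimensional if $X$ is, since for each $n$ the existence of $n$ independent vectors is a first-order statement. So validity need only be tested on members of the class whose points form a subset of $\mathbb R$.

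Such a space is given by finitely many relations $R_i$ on $\mathbb R$, namely its set of points and the graphs of its operations. Let a family $U$ of subsets of $\mathbb N$ describe these relations by the rule that $R_i(\bar x)$ holds iff some code of the sequence $(i,\bar x)$ belongs to $U$. The axioms for the space, completeness, infinite dimension and any given sentence $\phi$ can then be expressed with quantifiers over numbers, reals and sequences of reals. Thus "for every $U$, if $U$ describes a member of the class, then $\phi$ holds in it" is a $\Pi^2_1$ sentence, and it is true iff $\phi$ is valid.

Both translations replace the symbols of $\phi$ by fixed definitions, so they are primitive recursive. ∎

Theorems 6 and 7 prove Theorem 1(b) and (c).

## 5. Decidability of theories of inner product spaces

For inner product spaces we use a back-and-forth argument, in the spirit of Scott's treatment of dimension in elementary geometry [7].

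**Lemma 8.** *Let $\phi$ be a formula of $\mathcal L_I$ with at most $k$ distinct vector variables, free or bound, and let $V,V'$ be inner product spaces of dimension at least $k$. Suppose that assignments in $V$ and $V'$ to the free variables of $\phi$ agree on scalars and give the same inner products $\langle\mathbf v_i,\mathbf v_j\rangle$. Then they give $\phi$ the same truth value.*

**Proof.** We use induction on $\phi$. Let $E$ and $E'$ be the spans of the assigned vectors. Since the inner products agree, matching these vectors extends to a linear isometry $g$ of $E$ onto $E'$. This settles atomic formulas. Connectives and scalar quantifiers are immediate.

If $\phi$ is $\exists\mathbf v\,\psi$, then it has at most $k-1$ free vector variables, so $E$ and $E'$ are proper finite-dimensional subspaces. Write a witness in $V$ as $\mathbf e+\mathbf w$ with $\mathbf e\in E$ and $\mathbf w\perp E$. Choose $\mathbf w'\perp E'$ in $V'$ of the same length as $\mathbf w$. Assigning $g(\mathbf e)+\mathbf w'$ to $\mathbf v$ preserves the agreement of inner products, so by induction this is a witness in $V'$. The converse is symmetric. ∎

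**Proof of Theorem 1(a).** Replacing each vector variable by $n$ coordinates turns a formula $\phi$ into a formula $\phi|_n$ of the ordered field $\mathbb R$ that expresses $\phi$ in euclidean $n$-space. Let $\phi$ be a sentence with $k$ vector variables. By Lemma 8, and since every $n$-dimensional inner product space is isomorphic to $\mathbb R^n$,

$$
V\models\phi\iff\mathbb R\models\phi|_{\min(\dim V,\,k)}.
$$

Membership of $\phi$ in any of $\mathsf{IP}$, $\mathsf{IP}^{\mathbb F}$, $\mathsf{HS}$ and $\mathsf{HS}^{\mathbb F}$ is therefore equivalent to $\phi|_0\wedge\dots\wedge\phi|_k$. Membership in $\mathsf{IP}^\infty$ or $\mathsf{HS}^\infty$ is equivalent to $\phi|_k$, and membership in $\mathsf{IP}^n=\mathsf{HS}^n$ to $\phi|_n$. Tarski's procedure decides these sentences. Every vector space acquires an inner product when a basis is declared orthonormal, so the same tests decide the vector space theories. ∎

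The quantifier elimination of [10, Section 6] also follows. Let $\phi$ have $k$ vector variables, of which $\mathbf v_1,\dots,\mathbf v_m$ are free. The span of any $m$ vectors embeds isometrically in $\mathbb R^k$. So by Lemma 8, in dimensions at least $k$, the formula $\phi$ is equivalent to

$$
\exists\bar x_1,\dots,\bar x_m\in\mathbb R^k\ \Bigl(\bigwedge_{i\le j}\langle\mathbf v_i,\mathbf v_j\rangle=\bar x_i\cdot\bar x_j\ \wedge\ \phi|_k(\bar x_1,\dots,\bar x_m)\Bigr).
$$

Only scalar quantifiers remain, and Tarski's procedure removes them.

## 6. The additive $\forall{\Rightarrow}\forall$ fragment for normed spaces

A $\forall{\Rightarrow}\forall$ sentence is an implication between purely universal sentences. It has both a $\forall\exists$ and an $\exists\forall$ prenex form. The following theorem is proved in [10, Section 8] with multiplication allowed, and by Arthan [1] in the additive form. To obtain it from (1), we need only recognise suitable parameters without quantifiers.

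**Theorem 9.** *Let $n\in\{2,3,\dots\}\cup\{\infty\}$, and let $\mathcal C$ be a class of normed spaces containing all strictly convex Banach spaces of dimension $n$. Then validity in $\mathcal C$ of additive $\forall{\Rightarrow}\forall$ sentences is undecidable.*

**Proof.** Let $B=\{0\}\cup\{\pm m,\pm1/m\mid m=7,8,\dots\}$, and let $X$ be the space $\mathbb X_{B\times S}$ of dimension $n$. Define the *latitude* $\theta\in[0,\pi/2]$ of $\mathbf v\ne\mathbf 0$ by $\sin\theta=|\langle\mathbf p,\mathbf v\rangle|/|\mathbf v|$. Then $K$ consists of the Hilbert unit vectors with latitude in

$$
\Theta=\{\arctan|x|:x\in B\}\cup\{\pi/2\},
$$

and the supremum in (1) is $|\mathbf v|\cos\operatorname{dist}(\theta,\Theta)$. The unique point of $[0,\pi/2]$ farthest from $\Theta$ is $\pi/4$, and $\cos(\pi/4-\arctan\frac17)=\frac45$. Hence $\|\mathbf v\|\ge\frac9{10}|\mathbf v|$, with equality exactly at latitude $\pi/4$.

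Define

$$
\begin{aligned}
\mathsf I&:=\ \|\mathbf a\|=\|\mathbf b\|=1\wedge\mathbf a\ne\mathbf b\wedge\mathbf a\ne-\mathbf b,\\
\mathsf F&:=\ \|\mathbf a+\mathbf b\|^2=\|\mathbf a-\mathbf b\|^2=\tfrac{81}{50},\\
\mathsf N'(x)&:=\ x\ge0\wedge\|(x+7)\mathbf a+\mathbf b\|^2=(x+7)^2+1.
\end{aligned}
$$

In $X$, the pair $(\mathbf p,\mathbf q)$ satisfies $\mathsf I\wedge\mathsf F$. For any pair that does so, $|\mathbf a|,|\mathbf b|\ge1$ and $|\mathbf a\pm\mathbf b|^2\le2$, and the parallelogram law forces equality throughout. Thus $\mathbf a\pm\mathbf b$ have latitude $\pi/4$, which gives $|\langle\mathbf p,\mathbf a\rangle\pm\langle\mathbf p,\mathbf b\rangle|=1$ for both signs. So one of $\mathbf a,\mathbf b$ is $\pm\mathbf p$ and the other lies in $S$. For $x\ge0$, Lemma 4 shows that $\mathsf N'(x)$ says $x+7\in B$ in one case and $1/(x+7)\in B$ in the other. In both cases $\mathsf N'$ defines $\mathbb N$.

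Strict convexity is expressed by the usual universal additive sentence

$$
\mathsf{SC}:=\ \forall\mathbf u\,\mathbf v\,\bigl(\|\mathbf u\|=\|\mathbf v\|=1\wedge\|\mathbf u+\mathbf v\|=2\Rightarrow\mathbf u=\mathbf v\bigr).
$$

Under $\mathsf{SC}$ and $\mathsf I$, Lemma 3 applies with parameters $\mathbf 0,\mathbf a,\mathbf b$. A quantifier-free formula $\chi$ whose only non-additive operations are real products and multiples of $\mathbf a$ then has a universal additive equivalent $[\chi]$. To form it, quantify universally over the values of these operations and take their existential definitions as hypotheses.

Let $\mathsf{Step}'$ be $\mathsf{Step}$ with $\mathsf N'$ in place of $\mathsf N$. For a Diophantine equation $\delta(x_1,\dots,x_k)$, put

$$
\begin{aligned}
\sigma&:=\ \mathsf{SC}\wedge\forall\mathbf a\,\mathbf b\,x\,\bigl(\mathsf I\Rightarrow[\mathsf F\Rightarrow\mathsf{Step}'(x)]\bigr),\\
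\rho&:=\ \forall\mathbf a\,\mathbf b\,x_1\dots x_k\,\bigl(\mathsf I\Rightarrow[\mathsf F\wedge\textstyle\bigwedge_i\mathsf N'(x_i)\Rightarrow\neg\delta]\bigr).
\end{aligned}
$$

Both have universal additive prenex forms. In any model of $\sigma$, the formula $\mathsf N'$ defines $\mathbb N$ whenever $\mathsf I\wedge\mathsf F$ holds. So if $\delta$ has no solution in $\mathbb N$, then $\sigma\Rightarrow\rho$ holds in every normed space. If $\delta$ has a solution, then $X$ satisfies $\sigma$ but not $\rho$. Solvability of Diophantine equations in $\mathbb N$ is undecidable by Matiyasevich's theorem [6], and the result follows. ∎

## 7. Related work and concluding remarks

The closest earlier work is [10]. Its lower bound in the plane uses a polygon with infinitely many sides. The axes are recovered from accumulation points of extreme points and an analysis of bisectors, and multiplication is extended in stages from $\mathbb N$ to $\mathbb R$. Higher dimensions need a 1-sum and a definition of the original plane inside it. The $\Pi^2_1$ bound adds a 1-sum of hexagonal planes, and the additive theory of metric spaces is treated with the graphs of the exponential and sine functions. Lemmas 3–5 replace all these constructions.

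For restricted quantifiers, [10] uses further norms, one of which encodes the sine function and requires a second-derivative estimate. Arthan [1] modifies that norm and adds a study of intersecting circles. Section 6 replaces these arguments. The decision procedures in [10] for fragments of the normed and metric theories are separate results, which we have not revisited.

The logical framework is borrowed. Guarding a translation by axioms for $\mathbb N$ and for multiplication, and coding sets by digits, follow [10, Section 3]. Theorem 7 is a condensed version of the upper-bound arguments of [10, Section 5.2]. The idea that finitely many variables detect only finitely many dimensions goes back to Scott [7].

The geometric ingredients also have precedents. Multiplication by similar triangles is classical and is used in both [10] and [1], the latter working in a strictly convex part of a plane. The second conjunct of $\mathsf P$ is Birkhoff's notion of orthogonality [3]. The link between distance to a set and a supremum of affine functions, used in Lemma 4, is associated with Asplund [2]. Arthan [1, Appendix A] notes, for another purpose, that a convex set can touch a euclidean sphere in any prescribed closed set.

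Combining a Hilbert norm with a supremum of linear functionals is a known renorming device. Khanaki and Poitevin [5] use a norm of this kind to interpret $(\mathbb N,<)$ in continuous logic, and point to an example of Bollobás and to work of Lupini. Shelah and Stern [8] showed much earlier that the first-order theory of Banach spaces has second-order expressive power.

What the present proof adds is the use of the single norm (1), read through the formula $\mathsf P$, to obtain multiplication and a prescribed set of reals together. As Theorem 6 shows, the full complexity of these theories is already present in additive statements about distances in strictly convex renormings of Hilbert spaces.
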